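\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\qed\vspace{4pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\numberwithin{equation}{section}

\begin{document}
\title[Compactifications of rational homology cells]{Compactifications of
rational homology cells, and Fujita's conjecture in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $D$ be a smooth hypersurface whose complement has the rational homology of a point. We show that $X$ is a projective space if the normal bundle of $D$ has a non-zero section with smooth zero divisor, or if some divisor linearly equivalent to $D$ has an isolated singular point.

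For $n\leq 8$ we reach the same conclusion with no extra assumption. This settles the first open case $n=7$ of Fujita's conjecture on compactifications of homology cells, in a stronger form with rational coefficients. We do not prove the conjecture in all dimensions.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq 2$, let $D$ be a smooth closed hypersurface in $X$, and put $U=X\setminus D$. We call $U$ a homology cell if it has the integral homology of a point, and a rational homology cell if it has the rational homology of a point.

Fujita conjectured in \cite{Fu} that, if $U$ is a homology cell, then $X\cong\PP^n$ and $D$ is a hyperplane. The question goes back to van de Ven \cite{vdV}. For $U\cong\C^n$ it was answered by Li and Zhou \cite{LZ}, using symplectic homology. Peternell \cite{Pe} treated even dimensions by a computation with Chern numbers, and Li and Peternell \cite{LP} proved the conjecture for $n\not\equiv3$ modulo $4$. As the case $n=3$ is classical, the smallest dimension left open by these results is $n=7$.

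In this paper we only assume that $U$ is a rational homology cell. One new example appears: the complement of a smooth quadric in $\PP^n$ has the homotopy type of $\R\PP^n$, so it is a rational homology cell precisely when $n$ is even. We say that $(X,D)$ is \emph{standard} if $X\cong \PP^n$, and either $D$ is a hyperplane, or $n$ is even and $D$ is a quadric. With rational coefficients, $X$ is no longer known in advance to have the homotopy type of $\PP^n$, and the degree $D^n$ becomes an additional unknown.

\begin{theorem}\label{main}
Assume that $U$ is a rational homology cell. Then $(X,D)$ is standard in each of the following cases:
\begin{enumerate}
\item some member of $|D|$ has an isolated singular point;
\item the linear system $|\cO_D(D)|$ has a smooth member;
\item $n\leq8$.
\end{enumerate}
\end{theorem}

The theorem falls short of the full conjecture. Together with \cite{LP}, it proves Fujita's conjecture for $n\leq10$. For $n=11,15,\ldots$ our arguments need assumption (1) or (2).

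The paper is organized as follows. In Section \ref{sec-index}, we show that a non-standard pair has odd dimension and Fano index $(n+1)/2$ (Proposition \ref{dichotomy}). This is the argument of \cite{Pe,LP}, which we repeat with rational coefficients. In Section \ref{sec-pencil}, we use vanishing cycles to prove cases (1) and (2). In Section \ref{sec-low}, we prove case (3) by comparing the Hilbert polynomial of $D$ with its signature.

\subsection*{Notation and conventions}
From now on, $U$ is a rational homology cell. Homology and cohomology have rational coefficients, unless we indicate otherwise. We denote by $h$ the class of $D$ in $H^2(X,\Z)$, as well as its restrictions to subvarieties, and we put
$$d=\int_X h^n=\int_D h^{n-1}.$$
We write $\cO_D(k)$ for $\cO_D(kD)$, and $\chi_{top}$ for the topological Euler characteristic.

\section{The index of the compactification}\label{sec-index}
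\subsection{Cohomology}
\begin{lemma}\label{cohom}
We have $H^*(X)=\Q[h]/(h^{n+1})$ and $H^*(D)=\Q[h]/(h^n)$. The divisor $D$ is ample, and $X$ and $D$ have the Hodge numbers of $\PP^n$, resp.\ $\PP^{n-1}$.
\end{lemma}
\begin{proof}
By Poincar\'e duality, $H^i_c(U)=0$ for $i<2n$. Hence the restriction $H^i(X)\to H^i(D)$ is bijective for $i\leq2n-2$. The Gysin sequence shows that $H^1(X)=0$, and that $H^i(D)\to H^{i+2}(X)$ is bijective for $i\geq0$. The composition of these two maps is the product with $h$, which gives the two cohomology rings.

A K\"ahler class $\kappa$ on $X$ is a real multiple of $h$, and it is a positive multiple because $\int_D\kappa^{n-1}>0$. So $D$ is ample by Kodaira's embedding theorem. Finally, $h^i$ has type $(i,i)$.
\end{proof}

\subsection{Chern numbers}
Libgober and Wood proved in \cite{LW} that every compact complex manifold $Y$ of dimension $m$ satisfies
$$\sum_{p=0}^m(-1)^p\binom p2\chi(Y,\Omega^p_Y)
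=\frac{m(3m-5)}{24}\,c_m(Y)+\frac1{12}\,c_1c_{m-1}(Y).$$
If $Y$ is projective with the Hodge numbers of $\PP^m$, it follows that
\begin{equation}\label{lw}
c_m(Y)=m+1,\qquad c_1c_{m-1}(Y)=\frac{m(m+1)^2}{2}.
\end{equation}

\begin{lemma}\label{chern}
Let $Y$ be a projective manifold of dimension $m\geq2$, and let $Z$ be a smooth divisor on $Y$, with class $z$. Assume that $Y$ and $Z$ have the Hodge numbers of projective spaces, and that $c_1(Y)=\rho z$ with $\rho\in\Q$. Put $e=\int_Zc_{m-2}(Z)\,z$. Then either $\rho=m+1$, or $\rho=(m+1)/2$ and $e=m^2$.
\end{lemma}
\begin{proof}
The identity $c(Y)|_Z=(1+z)\,c(Z)$ gives $c_1(Z)=(\rho-1)z$ and $\int_Yc_{m-1}(Y)\,z=m+e$. Applying (\ref{lw}) to $Y$ and $Z$, we get
$$\rho(m+e)=\frac{m(m+1)^2}2,\qquad(\rho-1)e=\frac{(m-1)m^2}2.$$
Eliminating $e$ yields $(\rho-m-1)(2\rho-m-1)=0$. If $\rho=(m+1)/2$, the second equation gives $e=m^2$.
\end{proof}

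\begin{definition}
We call $(X,D)$ exceptional if $n$ is odd, $h$ generates $H^2(X,\Z)\cong\mathrm{Pic}(X)$, and $c_1(X)=\frac{n+1}2h$.
\end{definition}

\begin{prop}\label{dichotomy}
The pair $(X,D)$ is either standard or exceptional. In particular, it is standard if $n$ is even.
\end{prop}
\begin{proof}
By Lemmas \ref{cohom} and \ref{chern}, we have $c_1(X)=\rho h$ with $\rho=n+1$ or $\rho=(n+1)/2$. So $X$ is a Fano manifold. It is therefore simply connected, and $\mathrm{Pic}(X)\cong H^2(X,\Z)\cong\Z$. If $h$ is $k$ times the ample generator, then $X$ has index $k\rho$.

By Kobayashi and Ochiai \cite{KO}, the index is at most $n+1$, with equality only for $\PP^n$. If $\rho=n+1$, then $k=1$ and $D$ is a hyperplane in $\PP^n$. If $\rho=(n+1)/2$ and $k\geq2$, then $k=2$ and $D$ is a smooth quadric in $\PP^n$, so that $n$ is even. In the remaining case $k=1$, and $n$ is odd because the index is an integer.
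\end{proof}

To prove Theorem \ref{main}, it now suffices to exclude exceptional pairs. By adjunction, such a pair satisfies
\begin{equation}\label{adj}
c_1(D)=\frac{n-1}2\,h.
\end{equation}

\section{Vanishing cycles and pencils}\label{sec-pencil}
Throughout this section, we suppose that $(X,D)$ is exceptional. The first result adapts the classical Picard--Lefschetz argument for hyperplane sections of even dimension. It does not require $D$ to be very ample.

\begin{prop}\label{isolated}
No member of $|D|$ has an isolated singular point.
\end{prop}
\begin{proof}
Suppose that $x$ is an isolated singular point of $D_0\in|D|$. Choose sections $s_0$ and $s$ of $\cO_X(D)$ defining $D_0$, resp.\ $D$, and let $D_\varepsilon$ be the divisor of $s_0+\varepsilon s$. Since $D$ is smooth, all but finitely many $D_\varepsilon$ are smooth and diffeomorphic to $D$. For these, the map
$$\iota:H_{n-1}(D_\varepsilon)\to H_{n-1}(X)$$
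is surjective, by the Lefschetz hyperplane theorem. Both sides have dimension one by Lemma \ref{cohom}, so $\iota$ is injective.

Let $V\subset X$ be a Milnor ball for $D_0$ at $x$. For small $\varepsilon\neq0$, the intersection $D_\varepsilon\cap V$ is a smooth fiber of a deformation of the isolated hypersurface singularity $(D_0,x)$. It is therefore diffeomorphic to the Milnor fiber of $(D_0,x)$. As $n-1$ is even, it contains a vanishing sphere $\delta$ with self-intersection $\pm2$ (see \cite[Part I]{AGV}). Hence $\delta$ is non-zero in $H_{n-1}(D_\varepsilon)$. On the other hand, $\iota(\delta)=0$ because $\delta$ lies in the ball $V$. This is a contradiction.
\end{proof}

\begin{prop}\label{smoothmember}
No member of $|\cO_D(1)|$ is smooth.
\end{prop}
\begin{proof}
Suppose that $B$ is a smooth member. Since $H^1(X,\cO_X)=0$, there is a divisor $D'\in|D|$ such that $B=D\cap D'$ as schemes. Consider the pencil spanned by $D$ and $D'$. Each member $E\neq D$ contains the smooth scheme $B=E\cap D$ as a Cartier divisor, so $E$ is smooth along $B$. The singular locus of $E$ is then disjoint from the ample divisor $D$, and hence finite. By Proposition \ref{isolated}, it is empty.

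Thus the blow-up $\widetilde X$ of $X$ along $B$ is smooth over $\PP^1$, with fibers diffeomorphic to $D$. Computing $\chi_{top}(\widetilde X)$ in two ways, we find
$$(n+1)+\chi_{top}(B)=2n.$$
By the Lefschetz hyperplane theorem and Poincar\'e duality, $B$ has the Betti numbers of $\PP^{n-2}$ in all degrees other than $n-2$. Since $n-2$ is odd and $\chi_{top}(B)=n-1$, we get $H^{n-2}(B)=0$. So $H^*(B)$ is spanned by the powers of $h$, and $B$ has the Hodge numbers of $\PP^{n-2}$.

Now Lemma \ref{chern} applies to the pair $(D,B)$, with $m=n-1$. It says that $c_1(D)$ equals $nh$ or $\frac n2h$, and both values contradict (\ref{adj}).
\end{proof}

\section{The Hilbert polynomial and the signature}\label{sec-low}
We keep the assumption that $(X,D)$ is exceptional, and we write $n=2a+1$.

\subsection{Numerical constraints}
By Lemma \ref{cohom}, there are rational numbers $c$ and $p_j$ such that $c_2(D)=c\,h^2$ and the $j$-th Pontryagin class of $D$ is $p_jh^{2j}$. By (\ref{adj}), we have $p_1=a^2-2c$.

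\begin{lemma}\label{integral}
The signature of $D$ is $1$, the degree $d$ is a perfect square, and $n^2c$ is an integer.
\end{lemma}
\begin{proof}
The lattice $H^{2a}(D,\Z)/(\mathrm{torsion})$ is unimodular of rank one. It contains the class $h^a$, whose square is $d>0$. This proves the first two statements.

Let $\gamma_i\in H^{2i}(X,\Z)$ be the Chern classes of the virtual bundle $T_X-\cO_X(D)$. They restrict to the Chern classes of $D$. By Lemma \ref{cohom}, we have $\gamma_2=c\,h^2$ in $H^4(X)$, and Lemma \ref{chern} gives
$$\int_X\gamma_{n-2}\,h^2=\int_Dc_{n-2}(D)\,h=n^2.$$
Therefore $n^2c=\int_X\gamma_2\gamma_{n-2}$ is an integer.
\end{proof}

Write the $\widehat A$-class of $D$ as $\sum_jA_jh^{2j}$ and its $L$-class as $\sum_jL_jh^{2j}$. We will use the following formulas from \cite{Hi}:
\begin{gather*}
A_1=-\frac{p_1}{24},\qquad A_2=\frac{7p_1^2-4p_2}{5760},\qquad
A_3=\frac{-31p_1^3+44p_1p_2-16p_3}{967680},\\
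L_2=\frac{7p_2-p_1^2}{45},\qquad L_3=\frac{62p_3-13p_1p_2+2p_1^3}{945}.
\end{gather*}
The signature theorem and Lemma \ref{integral} give
\begin{equation}\label{sign}
d\,L_a=1.
\end{equation}
The Todd class of $D$ is $e^{ah/2}\widehat A(D)$, so the Riemann--Roch theorem reads
\begin{equation}\label{rr}
P(k):=\chi(D,\cO_D(k))=d\sum_{j=0}^aA_j\frac{(k+a/2)^{2a-2j}}{(2a-2j)!}.
\end{equation}
Finally, Kodaira's vanishing theorem and (\ref{adj}) imply that
\begin{equation}\label{kodaira}
P(0)=1,\qquad P(k)=0\ \mbox{ for integers }-a<k<0.
\end{equation}

\subsection{Dimensions three and five}
\begin{prop}\label{threefive}
There is no exceptional pair of dimension $3$ or $5$.
\end{prop}
\begin{proof}
If $n=3$, then $d=c_1(D)^2=9$ by (\ref{lw}) and (\ref{adj}). By the Lefschetz hyperplane theorem, the cokernel of $H^2(X,\Z)\to H^2(D,\Z)$ is torsion-free. So $h$ generates the unimodular lattice $H^2(D,\Z)/(\mathrm{torsion})$, and $d=1$. This is a contradiction.

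If $n=5$, then $P(-1)=0$ means that $4p_2=7p_1^2$, and $P(0)=1$ becomes $d(2-p_1)=48$. Equation (\ref{sign}) becomes $dp_1^2=4$. Eliminating $d$, we find $12p_1^2+p_1-2=0$. This equation has discriminant $97$, so it has no rational solution.
\end{proof}

\subsection{Dimension seven}
\begin{lemma}\label{cubic}
Suppose that $n=7$, and put $u=c-1$. Then
\begin{equation}\label{dioph}
d\,(4u^3-17u^2+18u-3)=45\,(32u-79).
\end{equation}
Moreover, $u$ is an integer divisible by $4$.
\end{lemma}
\begin{proof}
Here $a=3$ and $p_1=7-2u$. Put $w=5760/d$. By (\ref{rr}) and (\ref{kodaira}), the equation $P(0)-P(-1)=1$ gives
$$4p_2=7p_1^2-50p_1+91-w.$$
The equation $P(-1)=0$ gives
\begin{align*}
16p_3&=21-105p_1+21(7p_1^2-4p_2)-31p_1^3+44p_1p_2\\
&=46p_1^3-550p_1^2+1946p_1-1890+(21-11p_1)w.
\end{align*}
We write (\ref{sign}) as $496p_3-104p_1p_2+16p_1^3=7560/d$ and substitute these two expressions. This yields
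$$1260p_1^3-15750p_1^2+57960p_1-58590+(651-315p_1)w=\frac{7560}d,$$
which simplifies to
$$d\,(2p_1^3-25p_1^2+92p_1-93)=180\,(16p_1-33).$$
With $p_1=7-2u$, this is (\ref{dioph}).

By Lemma \ref{integral}, $49u$ is an integer. Suppose that its $7$-adic valuation satisfies $v_7(u)<0$. Then the right hand side of (\ref{dioph}) has negative valuation. The left hand side has the same valuation as $dc^3=\int_Dc_2(D)^3$, which is an integer. This is impossible, so $u\in\Z$.

It now follows from (\ref{dioph}) that $d$ is odd. By (\ref{rr}), the integer $P(1)-3P(0)+2P(-1)$ is equal to
$$d\left(\frac7{24}+A_1\right)=\frac{du}{12}.$$
Hence $4$ divides $u$.
\end{proof}

\begin{prop}\label{seven}
There is no exceptional pair of dimension $7$.
\end{prop}
\begin{proof}
Put $f(u)=4u^3-17u^2+18u-3$ and $g(u)=45(32u-79)$. By Lemma \ref{cubic}, we have $df(u)=g(u)$ with $u\in4\Z$.

The polynomial
$$f(u)-g(u)=4u^3-17u^2-1422u+3552$$
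has positive derivative for $|u|\geq20$. Its values at $20$ and $-20$ are $312$ and $-6808$. So $f(u)>g(u)>0$ for $u\geq20$, and $f(u)<g(u)<0$ for $u\leq-20$. Since $d\geq1$, this forces $|u|\leq16$. The remaining values are the following.
$$\begin{array}{r|r|r}
u&f(u)&g(u)\\ \hline
-16&-21027&-26595\\
-12&-9579&-20835\\
-8&-3283&-15075\\
-4&-603&-9315\\
0&-3&-3555\\
4&53&2205\\
8&1101&7965\\
12&4677&13725\\
16&12317&19485
\end{array}$$
The quotient $g(u)/f(u)$ is an integer only for $u=0$. In that case $d=1185=3\cdot5\cdot79$ is not a square, which contradicts Lemma \ref{integral}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
If $(X,D)$ is not standard, then it is exceptional, by Proposition \ref{dichotomy}. This is impossible in case (1) by Proposition \ref{isolated}, in case (2) by Proposition \ref{smoothmember}, and in case (3) by Propositions \ref{threefive} and \ref{seven}.
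\end{proof}

\begin{cor}
If $U$ is a homology cell of dimension $n\leq10$, then $X\cong\PP^n$ and $D$ is a hyperplane.
\end{cor}
\begin{proof}
The complement of a smooth quadric has first integral homology group $\Z/2\Z$. So the result follows from Theorem \ref{main} for $n\leq8$, and from \cite{LP} for $n=9,10$.
\end{proof}

\begin{remark}
The case $n=11$ is not accessible in the same way. There, (\ref{kodaira}) leaves the three parameters $d$, $p_1$, $p_2$ free, while (\ref{sign}) is still a single equation. By Theorem \ref{main}(2), the conjecture would follow in all dimensions if $|\cO_D(1)|$ had a smooth member for every exceptional pair. We do not know how to prove even that this linear system is non-empty.
\end{remark}

\end{document}
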